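\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Congruences for the smallest parts function]{Congruences for the smallest parts function in arbitrary arithmetic progressions}
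\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell\geq5$ be prime. We find the exact power of $\ell$ which divides Andrews' smallest parts function throughout any arithmetic progression whose modulus is cube-free away from $\ell$. In particular, every congruence modulo $\ell$ with cube-free modulus follows from Andrews' three congruences. For arbitrary progressions we give a necessary and sufficient condition in terms of a single Hecke operator. The main tool is a non-vanishing theorem for modular forms of half-integral weight modulo $\ell$, which we prove with Taylor--Wiles primes.
\end{abstract}

\maketitle

\section{Introduction}

The function $\spt(n)$ counts the occurrences of the smallest part over all partitions of $n$. Its arithmetic is most easily described in terms of
\[
s(n):=\spt\left(\frac{n+1}{24}\right),\qquad n>0,\quad n\equiv 23\pmod{24}.
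\]
Andrews \cite{And} proved that $\ell\mid s(n)$ whenever $\ell\in\{5,7,13\}$ divides $n$. Garvan \cite{Gar1} extended this to powers of these primes, while Ono \cite{Ono} and Ahlgren, Bringmann and Lovejoy \cite{ABL} found congruences for all larger primes. Throughout, $\ell\geq5$ is prime and $v_p$ is the $p$-adic valuation. Set
\[
\mu_\ell(n):=\begin{cases}
\lceil v_\ell(n)/2\rceil&\text{if $\ell\in\{5,7,13\}$ or $-n$ is a square in $\Q_\ell$},\\
0&\text{otherwise}.
\end{cases}
\]
The results just mentioned combine to give
\begin{equation}\label{eq:known}
v_\ell(s(n))\geq\mu_\ell(n).
\end{equation}

One would like to know whether there are other congruences. Using a mock modular form of weight $3/2$, Ahlgren and Kim \cite{AK2} proved that the primes $\ell$ for which $\ell\mid n$ implies $\ell\mid s(n)$ have density zero, and that $5$, $7$ and $13$ are the only ones below $10^{11}$. Rolen \cite{R1} recently showed that there are no others. He then treated the remaining residue classes modulo $\ell$ in \cite{R2}.

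\begin{theorem}[Rolen]\label{thm:rolen}
If $\spt(\ell n+B)\equiv0\pmod\ell$ for all $n$, then $\ell\in\{5,7,13\}$ and $24B\equiv1\pmod\ell$.
\end{theorem}

Wang \cite{Wang} has related results for general forms of weights $1/2$ and $3/2$. These include progressions of modulus $m\ell$, where $m$ is fixed and $\ell$ is sufficiently large.

Here we treat all progressions and all powers of every prime $\ell\geq5$. Call the residue class of $B$ modulo $A$ \emph{admissible} if no prime $Q\neq\ell$ satisfies $2\leq v_Q(B)<v_Q(A)$. This is automatic if the prime-to-$\ell$ part of $A$ is cube-free. Our main result says that \eqref{eq:known} cannot be improved on any admissible progression.

\begin{theorem}\label{thm:main}
Suppose that $n_0\equiv23\pmod{24}$ is positive and that its class modulo $24A$ is admissible. Then there are infinitely many $n\equiv n_0\pmod{24A}$ with
\[
v_\ell(s(n))=\mu_\ell(n_0).
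\]
In particular, $v_\ell(s(n))$ and $\mu_\ell(n)$ have the same minimum on this progression.
\end{theorem}

Theorem~\ref{thm:rolen} is the case $A=\ell$ of the following consequence.

\begin{corollary}\label{cor:cubefree}
Suppose that $A$ is cube-free. Then $\spt(An+B)\equiv0\pmod\ell$ for all $n$ if and only if $\ell\in\{5,7,13\}$, $\ell\mid A$ and $24B\equiv1\pmod\ell$.
\end{corollary}

Neither hypothesis can be dropped. By \eqref{eq:known} there are congruences with modulus $\ell^3$ for every $\ell$, and the Hecke congruences of \cite{Gar2} give $\spt(125n+24)\equiv0\pmod7$.

The next theorem shows that Hecke operators account for all the remaining congruences. Every progression is a union of progressions of the kind considered in it. The operators $T(Q^{2e})$ are defined in Section~\ref{sec:back}.

\begin{theorem}\label{thm:hecke}
Suppose that $n_0\equiv23\pmod{24}$ is positive, that $\ell\mid A$, and that $v_Q(n_0)<v_Q(A)$ for every prime $Q\mid A$. Write $n_0=t^2B$, where $t$ is prime to $\ell$, is composed of primes dividing $A$, and is as large as possible. Put
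\[
T:=\prod_{Q^e\| t}\Big(T(Q^{2e})-\leg{-12B}{Q}T(Q^{2e-2})\Big).
\]
Let $\cC$ be the set of $n$ for which $n/n_0$ is the square of an $\ell$-adic unit. If the progression $n_0\pmod{24A}$ contains no number of the form $\ell m^2$, omit all such numbers from $\cC$. Then, for each $j\geq1$,
\[
s(n)\equiv0\pmod{\ell^j}\quad\text{for all }n\equiv n_0\pmod{24A}
\]
if and only if
\[
\Big(\sum_{n\in\cC}s(n)q^{\frac n{24}}\Big)\Big|T\equiv0\pmod{\ell^j}.
\]
\end{theorem}

To handle the primes $Q\neq\ell$ which divide the modulus, we prove a general result. Call a cusp form $g=\sum b(n)q^n\in S_{\lambda+1/2}(N,\psi)$ \emph{suitable} if $\lambda\geq2$, $4\mid N$, $\ell\nmid N$, the character $\psi$ is real, and every $b(n)$ lies in $\Z_{(\ell)}$.

\begin{theorem}\label{thm:nonvan}
Suppose that $g$ is suitable, and that $b(n_1)\not\equiv0\pmod\ell$ for some $n_1$ whose squarefree part does not divide $N\ell$. Then every admissible class whose modulus is prime to $N\ell$ contains an $n$ with $b(n)\not\equiv0\pmod\ell$.
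\end{theorem}

Bruinier \cite{Bru} obtained results of this kind under hypotheses on Hecke eigenvalues. For the forms attached to the partition function, Ahlgren, Beckwith and Raum \cite{ABR} showed that the exceptional primes $Q$ have density zero unless the coefficients are very sparse. Theorem~\ref{thm:nonvan} has no exceptional primes.

To prove it we multiply $g$ by theta series in order to use Galois representations, as in \cite{OS,BGS}. If the theorem failed at $Q$, then all of the products would satisfy one relation involving $U_Q$. A count in the style of Taylor--Wiles \cite{TW} and Kisin \cite{Kis2} shows that there are too many products for this to happen. Taylor--Wiles primes were applied to a related problem, Ihara's lemma for Shimura curves, by Manning and Shotton \cite{MS}.

Section~\ref{sec:back} contains background, and Section~\ref{sec:nonvan} the proof of Theorem~\ref{thm:nonvan}. In Section~\ref{sec:ell} we treat moduli which are powers of $\ell$. There we use the main theorem of \cite{R1}, but not that of \cite{R2}. The remaining results are deduced in Section~\ref{sec:deduce}.

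\section{Background}\label{sec:back}

Congruences are modulo $\ell$, or a prime above $\ell$, unless another modulus is given. Let $q:=e^{2\pi iz}$, $\Theta:=q\frac d{dq}$ and $\chi:=\leg{12}{\cdot}$. Let $\eta=\sum_{m\geq1}\chi(m)q^{m^2/24}$ be the eta function, with multiplier $\nu_\eta$. We write $c_X(n)$ for the coefficient of $q^{n/24}$ in a series $X$. The usual operators $U_p$ and $V_p$ act on the right. Define
\begin{equation}\label{eq:f}
\Phi:=\sum s(n)q^{\frac n{24}},\qquad f:=-12\Phi-24\Theta\eta^{-1}=\frac{E_2}{\eta}-12\Phi=q^{-\frac1{24}}-35q^{\frac{23}{24}}-\cdots.
\end{equation}
By \cite{Bri} and \cite[\S6]{Zag}, $f$ is the holomorphic part of a harmonic Maass form of weight $3/2$ and multiplier $\nu_\eta^{-1}$ on $\SL_2(\Z)$. The non-holomorphic part is supported on the exponents $-m^2/24$. An identity of Zagier (see \cite[\S2]{AK2}) states that
\begin{equation}\label{eq:zag}
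\eta\Phi=-\sum_{r>t>0}\chi(r^2-t^2)\,t\,q^{rt/6}.
\end{equation}

The space $M_2^!$ of weakly holomorphic forms of weight $2$ on $\SL_2(\Z)$ has a basis of integral forms $q^{-m}+O(q)$ with $m\geq1$. Let $\cH$ be the set of series in $\mathbb Cf+\eta^{-1}M_2^!$ with integer coefficients. Each integral principal part on the exponents $n/24$ with $n\equiv23\pmod{24}$ belongs to exactly one element of $\cH$. By \cite{Ono,AK1}, $\cH$ is stable under the Hecke operators given for primes $p\geq5$ by
\[
c_{X|T(p^2)}(n)=c_X(p^2n)+\leg{-12n}{p}c_X(n)+p\,c_X(n/p^2).
\]
Put $T(1):=1$ and $T(p^{2e+2}):=T(p^2)T(p^{2e})-pT(p^{2e-2})$. Induction on $e\geq1$ shows that, for any series $X$,
\begin{equation}\label{eq:shell}
c_X(p^{2e}n)=c_{X|T(p^{2e})}(n)-\leg{-12n}{p}c_{X|T(p^{2e-2})}(n)\qquad\text{if }p^2\nmid n.
\end{equation}

We say that $X$ is \emph{modular modulo $\ell$ of weight $k\in\frac12\Z$} if $X\equiv Y\eta^{-r}$ for an integer $r$ and an $\ell$-integral form $Y\in M_{k+r/2}(\SL_2(\Z))$. The least such $k$ is the filtration $w(X)$. We have $w(\eta X)=w(X)+\frac12$.

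\begin{lemma}\label{lem:filt}
Let $X\not\equiv0$ be modular modulo $\ell$ of weight $k$.
\begin{enumerate}
\item $w(X)\equiv k\pmod{\ell-1}$, and $w(X^\ell)=\ell w(X)$.
\item $\Theta X$ has weight $k+\ell+1$. If $\ell\nmid2w(X)$, then $w(\Theta X)=w(X)+\ell+1$.
\item If $k\notin\Z$, then $X|U_\ell$ has a weight $k'\leq\ell+\frac{k-1}\ell$ with $k'\equiv k+\frac{\ell-1}2\pmod{\ell-1}$.
\item If $1\leq n<\ell$ and $\ell\mid2(k+n-1)$, then $\Theta^nX$ has weight $k+2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
After adding a multiple of $24$ to $r$ we may assume that $\ell^2\mid r$. Each statement then follows from its analogue for $Y$. For the first three, see \cite{SD} and \cite[\S2.2]{Se1}. For the last, let $Y$ have weight $k_0$. Then $\Theta^nY$ is a polynomial of degree at most $n$ in $E_2$ over $\Z_{(\ell)}[E_4,E_6]$. Its derivative with respect to $E_2$ is $\frac1{12}n(k_0+n-1)\Theta^{n-1}Y$, so modulo $\ell$ it does not involve $E_2$.
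\end{proof}

We use the $q$-expansion principle of Deligne and Rapoport in the form given in \cite[Lemma~2.3]{ABR}. It says that if a form of level $N$ vanishes modulo $\ell$, and $\ell^a\|N$, then so does its transform by any element of $\Gamma_0(\ell^a)$.

Let $g$ be suitable, and let $g_B$ be its restriction to the exponents $n\equiv B\pmod A$. A matrix in $\Gamma_0(NA^2)$ with upper left entry $a$ carries $g_B$ to $\psi(a)g_{a^2B}$, by the computation in \cite[Lemma~3.6]{Shi}. This gives the next lemma, whose second part goes back to Radu \cite{Radu}.

\begin{lemma}\label{lem:sieve}
\begin{enumerate}
\item The restriction of $g$ to the union of the classes $a^2B\pmod A$ with $(a,A)=1$ lies in $S_{\lambda+1/2}(NA^2,\psi)$.
\item If $g_B\equiv0$, then $g_{a^2B}\equiv0$ whenever $(a,A)=1$.
\end{enumerate}
\end{lemma}

When $(A,6)=1$, the first part holds in the same way for weakly holomorphic and harmonic forms with multiplier $\nu_\eta^{-1}$.

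\section{Proof of Theorem~\ref{thm:nonvan}}\label{sec:nonvan}

In this section $g=\sum b(n)q^n$ is suitable, $Q\nmid N\ell$ is prime, and $\psi^*:=\psi\leg{-4}{\cdot}^\lambda$.

\subsection{A relation at $Q$}
For the forms attached to the partition function, relations of the following kind are in \cite[Theorems~1.5 and~1.6]{ABR}. See also \cite{Bru}.

\begin{lemma}\label{lem:local}
Suppose that $Q\nmid B$.
\begin{enumerate}
\item If $g$ vanishes modulo $\ell$ on the class $B\pmod Q$, or on a class $0\pmod{Q^e}$, then $b(n)\equiv0$ whenever $Q\|n$.
\item If $g$ vanishes modulo $\ell$ on the class $QB\pmod{Q^2}$, then for all $n$ we have
\begin{equation}\label{eq:rel}
b(Q^2n)\equiv\psi^*(Q)Q^\lambda\leg nQb(n)+Q^{2\lambda}b(n/Q^2).
\end{equation}
In particular, $b(n)\equiv0$ if $Q^3\|n$, and $b(Q^4n)\equiv Q^{2\lambda}b(n)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=\lambda+\frac12$ and $\zeta_m=e^{2\pi i/m}$. If $g$ vanishes modulo $\ell$ on $\beta\pmod{Q^e}$, then
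\begin{equation}\label{eq:sum}
\sum_{u\bmod Q^e}\zeta_{Q^e}^{-\beta u}g(z+u/Q^e)\equiv0.
\end{equation}
Choose $\gamma=\mat1{*}cd\in\SL_2(\Z)$ with $c=N^2$ and with $d$ a positive multiple of $Q^{2e}$. Then $(cz+d)^{-k}g(\gamma z)=g(z)$.

Suppose that $m=Q^h$ with $1\leq h\leq e$, and that $Q\nmid u$. Choose $v<0$ with $uvc^2\equiv-1\pmod m$. Then
\[
\mat1{u/m}01\gamma=\mat{m+uc}{*}{cm}{d'}\mat{1/m}v0m,\qquad d'=d/m-cv,
\]
and the first factor on the right lies in $\Gamma_0(N)$. Since $md'\equiv1\pmod c$, its multiplier is
\[
\psi(d')\leg{cm}{d'}\varepsilon_{d'}^{-2k}=\psi(m)\leg vQ^h\varepsilon_m^{-2k},
\]
where $\varepsilon_m$ is $1$ or $i$ according as $m\equiv1$ or $3\pmod4$. We apply $\gamma$ to \eqref{eq:sum}, which has level prime to $\ell$, and obtain
\[
g(z)+\sum_{h=1}^e\psi(Q)^h\varepsilon_{Q^h}^{-2k}Q^{-hk}\sum_nK_h(n)b(n)q^{n/Q^{2h}}\equiv0,
\]
where
\[
K_h(n):=\sum_{u\in(\Z/Q^h\Z)^\times}\leg vQ^h\zeta_{Q^h}^{nv-\beta u}.
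\]

If $e=1$, $\beta=B$ and $Q\|n$, then $K_1(n)$ is a Gauss sum, and so is a unit at $\ell$. The coefficient of $q^{n/Q^2}$ gives $b(n)\equiv0$.

If $e\geq2$, $\beta=0$ and $Q^{e-1}\|n$, consider the coefficient of $q^{n/Q^{2e}}$. Only $h=e$ contributes, since $K_h(n')=0$ when $v_Q(n')\leq h-2$. The sum $K_e(n)$ is $Q^{e-1}$ times either $-1$ or a Gauss sum. So $g$ vanishes modulo $\ell$ on the class $0\pmod{Q^{e-1}}$. Induction finishes the proof of (1).

Finally, take $e=2$ and $\beta=QB$. Then $K_1(n)=\leg nQ\varepsilon_Q\sqrt Q$ and $K_2(Q^2n)=-Q$. The coefficient of $q^{n/Q^2}$ gives \eqref{eq:rel}.
\end{proof}

If $g$ is supported modulo $\ell$ on the numbers $\ell^at^2$ with $a$ fixed and $(t,N\ell)=1$, then \eqref{eq:rel} holds for every $Q$. In that case
\begin{equation}\label{eq:rigid}
b(\ell^at^2)\equiv\psi^*(t)\leg{\ell}{t}^at^\lambda b(\ell^a).
\end{equation}

The main step is the following.

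\begin{proposition}\label{prop:key}
Let $\epsilon=\pm1$, and suppose that $b(Qn)\equiv0$ whenever $\leg nQ=\epsilon$. If $b(n_1)\not\equiv0$, then the squarefree part of $n_1$ divides $N\ell Q$.
\end{proposition}

In the next three subsections we assume that these hypotheses hold, and that some prime $p_*\nmid N\ell Q$ divides $n_1$ to an odd power. We will derive a contradiction.

\subsection{A form with large Galois image}
For an eigenform of integral weight $k\geq2$, let $\rho$ be its $\ell$-adic representation, and let $G_p$ be a decomposition group at $p$. If $\ell$ does not divide the level, then $\rho|G_\ell$ is crystalline with Hodge--Tate weights $0$ and $k-1$. If $p\neq\ell$ exactly divides the level, then we have the following (see \cite[Theorem~3.26]{Hida}).
\begin{itemize}
\item[(a)] If the nebentypus has non-trivial $p$-part, then $\rho|G_p$ is a sum of two characters. One is unramified and sends Frobenius to the eigenvalue of $U_p$. The other is given on inertia by that $p$-part.
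\item[(b)] If the nebentypus has trivial $p$-part and the form is new at $p$, then the eigenvalues of a Frobenius element have ratio $p^{\pm1}$.
\end{itemize}

Write $g$ as a sum of eigenforms of the operators $T(p^2)$, $p\nmid N$, of weight $\lambda+\frac12$. By \cite{Shi} their eigenvalues are those of cusp forms of weight $2\lambda$. Let $L$ be the Galois number field cut out by the associated representations modulo a sufficiently high power of $\ell$. If $p\equiv1\pmod{N\ell}$ splits completely in $L$, then $g|T(p^2)\equiv2g$. In other words,
\begin{equation}\label{eq:g2}
g|U_p^2+g\otimes\leg{\cdot}{p}+g|V_p^2\equiv2g.
\end{equation}

We now introduce auxiliary ramification to force a large image, in the spirit of \cite{KW}. Choose $D_0>0$ prime to $\ell p_*$ with $\leg{-D_0}{Q}=\epsilon$. Let $K_1,\dots,K_s$ be the quadratic fields which are unramified at all primes not dividing $N\ell QD_0$. The field $K_*:=\Q(\sqrt{-QD_0n_1})$ is ramified at $p_*$, so it is not one of them.

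Choose distinct primes $r_1,\dots,r_s$ larger than both $[L:\Q]$ and $N\ell QD_0n_1$. The fields $K_iK_*$ and $\Q(\zeta_{r_i},Q^{1/r_i})$ are linearly disjoint. By Chebotarev's theorem there are distinct primes $p_i\equiv1\pmod{r_i}$ such that $p_i$ is inert in $K_i$, $p_i$ splits in $K_*$, and $Q$ is not an $r_i$-th power modulo $p_i$. Let $\xi_i$ be a character modulo $p_i$ of order $r_i$, so that $\xi_i(Q)\neq1$. With an integer $j$ to be chosen below, set
\[
R:=\prod p_i,\qquad\xi:=\prod\xi_i,\qquad D:=4^jQD_0,\qquad M:=4NDR,
\]
\[
\theta:=\sum_{m\geq1}\xi(m)q^{Dm^2},\qquad F:=(g\theta)|U_R.
\]
The form $g\theta$ has weight $\lambda+1$, level $MR$ and character $\phi:=\psi\xi\leg{4D}{\cdot}\leg{-4}{\cdot}^{\lambda+1}$. Since $\phi$ is defined modulo $M$, we have $F\in S_{\lambda+1}(M,\phi)$ by \cite[Lemma~1]{Li}. Note that (a) applies at $Q$ and at each $p_i$.

\begin{lemma}\label{lem:F}
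We have $F|U_Q^4\equiv\xi(Q)^2Q^{2\lambda}F$, and $j$ can be chosen so that $F\not\equiv0$.
\end{lemma}

\begin{proof}
The coefficient of $q^{Q^4n}$ in $g\theta$ is $\sum_m\xi(m)b(Q^4n-Dm^2)$. The terms with $Q\nmid m$ vanish modulo $\ell$ by hypothesis. By Lemma~\ref{lem:local}(2), so do those with $Q\|m$, and the term with $m=Q^2m'$ is congruent to $\xi(Q)^2Q^{2\lambda}\xi(m')b(n-Dm'^2)$. This proves the first claim.

Since $-QD_0n_1$ is the square of a unit modulo $R$, there is a least $m_0>0$ prime to $R$ such that $b(n)\not\equiv0$ for some $n\equiv-QD_0m_0^2\pmod R$. Fix such an $n$, and choose $j$ with $4^j\equiv1\pmod R$ and $4^j>n$. Then $R\mid n+Dm_0^2$, and the coefficient of $g\theta$ at this index is congruent to $\xi(m_0)b(n)$.
\end{proof}

Fix such a $j$. Choose a maximal ideal $\fm$ of the algebra generated by the $T_p$ with $p\nmid M\ell$, at which the reduction of $F$ has a non-zero component. Let $\bar\rho$ be the associated semisimple representation over $\overline\F_\ell$.

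\begin{lemma}\label{lem:image}
The projective image of $\bar\rho$ is $\PSL_2(\F_0)$ or $\PGL_2(\F_0)$ for a finite field $\F_0$, and $r_1$ divides the order of $\PSL_2(\F_0)$.
\end{lemma}

\begin{proof}
By (a), inertia at $p_i$ has projective image of order $r_i>5$. By Dickson's theorem it suffices to exclude the reducible and dihedral cases.

Fix a Frobenius element $\sigma\in G_Q$. We have $\det\bar\rho(\sigma)^2=\xi(Q)^2Q^{2\lambda}$. Lemma~\ref{lem:F} and (a) show that the eigenvalues $\alpha,\beta$ of $\bar\rho(\sigma)$ satisfy $\alpha^4=(\alpha\beta)^2$, so $\alpha^2=\beta^2$. Suppose that $\bar\rho$ is a sum of two characters. Their ratio is $\xi_0\prod\xi_i^{\pm1}$, where $\xi_0$ is unramified outside $N\ell QD_0$ and therefore has order prime to $r_1$. Then $r_1$ divides the order of $\alpha/\beta$, which is a contradiction.

Suppose that the projective image is dihedral, and let $K$ be the quadratic field defined by its cyclic subgroup. The image of $G_{p_i}$ is abelian and contains an element of order $r_i>2$, so it lies in the cyclic subgroup. Thus every $p_i$ splits in $K$. It follows that $K=K_i$ for some $i$. But $p_i$ is inert in $K_i$.
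\end{proof}

\subsection{Taylor--Wiles primes}
Let $\cO$ be the ring of integers of a finite extension of $\Q_\ell$, with uniformizer $\pi$ and residue field $\F$. We take it large enough that $\cO$ contains the values of $\xi$, and that $\F$ contains the entries and eigenvalues of the image of $\bar\rho$. Let $\Sigma$ be the set of primes dividing $M\ell$. Let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$, and put
\[
r:=\dim H^1(G_\Sigma,\ad^0\bar\rho(1)).
\]

\begin{lemma}\label{lem:TW}
For each $n\geq1$ there is a product $P$ of $r$ distinct primes $p\equiv1\pmod{M\ell^n}$ with the following properties. Each $p$ splits completely in $L$, each $\bar\rho(\mathrm{Frob}_p)$ has distinct eigenvalues, and the map
\[
H^1(G_\Sigma,\ad^0\bar\rho(1))\longrightarrow\bigoplus_{p\mid P}H^1(G_p,\ad^0\bar\rho(1))
\]
is injective.
\end{lemma}

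\begin{proof}
This is the usual argument, with an extra condition at $L$. Let $G'$ be the absolute Galois group of $L(\zeta_{M\ell^n})$. The simple group $\PSL_2(\F_0)$ has order greater than $[L:\Q]$, so it lies in the projective image $J$ of $G'$. Hence $W:=\ad^0\bar\rho(1)$ is irreducible under $G'$. Since $\#\F_0>5$, we have $H^1(J,W)=0$ by \cite[Lemma~2.48]{DDT}.

Let $c$ be a cocycle representing a non-zero class. By inflation--restriction, $c$ is non-zero on $G'':=\ker(G'\to J)$, so $c(G'')$ spans $W$. Choose $\tau\in G'$ such that $\bar\rho(\tau)$ has distinct eigenvalues. Since $(\tau-1)W\neq W$, we may multiply $\tau$ by an element of $G''$ to arrange that $c(\tau)\notin(\tau-1)W$. Chebotarev's theorem now gives infinitely many primes $p$ of the required kind at which the class of $c$ is non-zero. We choose $r$ primes in succession, reducing the kernel at each step until it is zero.
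\end{proof}

Fix $n$ and $P$. Let $\Delta\simeq(\Z/\ell^n\Z)^r$ be the quotient of $(\Z/P\Z)^\times$ by its $\ell^n$-th powers. Let $\cM$ be the module of forms with coefficients in $\cO$ which lie in $\bigoplus_\omega S_{\lambda+1}(MP,\phi\omega)$, where $\omega$ runs over the characters of $\Delta$. The group $\Delta$ acts on $\cM$ by diamond operators $\langle d\rangle$. The operators $U_Q$ and $U_p$ $(p\mid P)$ are invertible on $\cM$, since their eigenvalues divide powers of $Q$ and $p$. Put
\[
Z:=U_Q^4-\xi(Q)^2Q^{2\lambda}\langle Q\rangle^2.
\]

\begin{lemma}\label{lem:free}
The kernel of $Z$ on $(\cM/\pi\cM)_\fm$ contains a free $\F[\Delta]$-module of rank one.
\end{lemma}

\begin{proof}
For $d\in\Delta$, let $\theta_d$ be the part of $\theta$ in which $m$ is prime to $P$ and has image $d$. Set $F_d:=(g\theta_d)|U_{RP}$. As in the case of $F$, we have $\sum_d\omega(d)F_d\in S_{\lambda+1}(MP,\phi\omega)$. Therefore $F_d\in\cM$ and $F_d|\langle d'\rangle=F_{d/d'}$. The computation in Lemma~\ref{lem:F} gives $F_d|U_Q^4\equiv\xi(Q)^2Q^{2\lambda}F_{d/Q^2}$, so $F_d|Z\equiv0$.

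Every non-zero ideal of $\F[\Delta]$ contains $\sum_d\langle d\rangle$. It is therefore enough to prove that $F^*:=\sum_dF_d$ has a non-zero component at $\fm$ modulo $\pi$.

Let $p\mid P$, and write $U=U_p$, $V=V_p$ and $T_p=U+V$. Modulo $\ell$, the last is the Hecke operator in level $M$. Let $\vartheta=\sum\alpha(m)q^{Dm^2}$ be any $\ell$-integral series with $\alpha(pm)=\alpha(m)$, so that $\vartheta|U=\vartheta|V$. Put
\[
Y:=\big(g\cdot(\vartheta-\vartheta|V^2)\big)\big|U=(g\vartheta)|U-(g|U)(\vartheta|V).
\]
By \eqref{eq:g2},
\[
Y|U=(g\vartheta)|U^2-(g|U^2)\vartheta\equiv(g\vartheta)|U^2-2g\vartheta+\big(g\otimes\leg{\cdot}{p}\big)\vartheta+(g|V^2)\vartheta.
\]
Now apply $U$ again. Since $\leg{-D}{p}=1$, the last two terms become $Y$ and $(g\vartheta)|V$. Thus
\[
Y|(U^2-1)\equiv(g\vartheta)|(U^3-2U+V)=(g\vartheta)|(T_p^2-4)U.
\]
Using this for each $p\mid P$ in turn, we find that
\[
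F^*\Big|\prod_{p\mid P}(U_p^2-1)\equiv F\Big|\prod_{p\mid P}(T_p^2-4)U_p.
\]
The matrix $\bar\rho(\mathrm{Frob}_p)$ has determinant $1$ and distinct eigenvalues, so $T_p^2-4\notin\fm$. Since $U_p$ is invertible, the right side has a non-zero component at $\fm$. Hence so does $F^*$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
By (b), an eigenform in $\cM_\fm$ whose character is trivial at a prime $p\mid P$ is old at $p$. The $\Delta$-invariants of $(\cM/\pi\cM)_\fm$ are cusp forms modulo $\ell$ on $\Gamma_1(M)\cap\Gamma_0(P)$. These lift to characteristic zero \cite[\S12.3]{DI}. So their dimension is at most
\[
C:=2^r\dim S_{\lambda+1}(\Gamma_1(M)),
\]
which does not depend on $n$.

Decompose $\cM_\fm$ according to the eigenvalues modulo $\pi$ of the $U_p$ with $p\mid P$. Choose a summand $\cM'$ which satisfies the conclusion of Lemma~\ref{lem:free}. Let $\T$ be the $\cO$-algebra generated on $\cM'$ by $\Delta$, by these $U_p$, and by the $T_p$ with $p\nmid MP\ell$. It is local, reduced, and finite and flat over $\cO$.

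Since $\bar\rho$ is absolutely irreducible, the representations of the eigenforms in $\cM'$ combine to give a lift of $\bar\rho$ to $\T$. Twist it by $\langle\cdot\rangle^{-1/2}$, which makes sense because $\Delta$ has odd order. We obtain a lift $\rho$ whose determinant is $\phi$ times the $\lambda$-th power of the cyclotomic character. It is defined over the subalgebra generated by its traces. For $p\mid P$, the restriction $\rho|G_p$ splits over this subalgebra into two residually distinct characters. By (a), these recover the diamond operators at $p$ and the operator $U_p$. So the traces of $\rho$ generate $\T$.

For $v\in\Sigma$, let $R_v$ be the reduced $\cO$-flat quotient of the universal ring for lifts of $\bar\rho|G_v$ with this determinant. At $\ell$ we require the lifts to be crystalline with weights $0$ and $\lambda$. At $Q$ we require inertia to act through its quotient of order $2$. Then
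\[
\dim R_\ell/\pi=4,\qquad\dim R_v/\pi=3\quad(v\neq\ell)
\]
by \cite[Theorem~3.3.8]{Kis1} and \cite[\S3]{Gee}.

The ring $R_Q$ is explicit. A lift is determined by the two eigenlines of inertia and by the eigenvalue $\alpha$ of $\sigma$ on the unramified line. So $R_Q$ is a power series ring in three variables over $\cO$. Let $d_0\in\cO^\times$ be the fixed determinant of $\sigma$. The discriminant of the characteristic polynomial of $\sigma^2$ is
\[
\mathfrak d=\alpha^{-4}(\alpha^4-d_0^2)^2\in R_Q,
\]
and this is non-zero modulo $\pi$. Thus $\dim R_Q/(\pi,\mathfrak d)\leq2$.

We now use the standard presentation of the global deformation ring (\cite[Proposition~3.2.5]{Kis2} and its proof; see also \cite[\S\S3, 5]{Gee}). Consider deformations of $\bar\rho$ with our fixed determinant which are unramified outside $MP\ell$. Framing them at $\Sigma$ adjoins $4|\Sigma|-1$ variables to their universal ring. For $P$ as in Lemma~\ref{lem:TW}, the framed ring is topologically generated by $r+|\Sigma|-2$ elements over the completed tensor product of the local lifting rings at $\Sigma$. Since $\T$ is reduced and flat, this gives a surjection
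\[
\mathcal R:=\Big(\widehat{\bigotimes}_{v\in\Sigma}R_v\Big)[\![x_1,\dots,x_{r+|\Sigma|-2}]\!]\longrightarrow\T[\![y_1,\dots,y_{4|\Sigma|-1}]\!].
\]
By (a), the image of $\mathfrak d$ acts on $\cM'$ as $Z^2$ times an invertible operator.

Set $\kappa:=r+4|\Sigma|-1$ and $\mathcal A:=\mathcal R/(\pi,\mathfrak d)$, and let $\mathfrak n$ be the maximal ideal of $\mathcal A$. This ring does not depend on $n$, and
\begin{equation}\label{eq:dim}
\dim\mathcal A\leq3|\Sigma|+(r+|\Sigma|-2)=\kappa-1.
\end{equation}

Let $\cN_0$ be the $\F$-dual of the kernel of $Z$ on $\cM'/\pi\cM'$. Then $\cN:=\cN_0[\![y]\!]$ is an $\mathcal A$-module. Let $\mathfrak a$ be the maximal ideal of $\F[\Delta][\![y]\!]$; it acts on $\cN$ through elements of $\mathfrak n$. The quotient $\cN/\mathfrak a\cN$ is dual to a space of $\Delta$-invariants, so its dimension is at most $C$. It follows that $\cN$ is generated by $C$ elements over $\mathcal A$, and that $\mathfrak n^C\cN\subseteq\mathfrak a\cN$.

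By Lemma~\ref{lem:free}, $\cN$ has $\F[\Delta][\![y]\!]$ as a quotient. With $m=\ell^n$, we conclude that
\[
\binom{m+\kappa-1}{\kappa}\leq\dim_\F\cN/\mathfrak a^m\cN\leq C\dim_\F\mathcal A/\mathfrak n^{Cm}.
\]
By \eqref{eq:dim} the right side is $O(m^{\kappa-1})$. For large $n$ this is a contradiction.\qed

\subsection{End of the proof of Theorem~\ref{thm:nonvan}}
Call a form \emph{thin} if it is supported modulo $\ell$ on finitely many square classes. If $g$ were thin, then Proposition~\ref{prop:key} would apply for all large $Q$, contrary to the hypothesis on $n_1$. So $g$ is not thin.

Let $B\pmod{Q^e}$ be admissible. Let $g'$ be the restriction of $g$ to the union of the classes $a^2B\pmod{Q^e}$ with $Q\nmid a$. We claim that $g'$ is not thin.

Suppose that $g'$ is supported on the square classes of $t_1,\dots,t_h$. Choose $n$ with $b(n)\not\equiv0$ which is divisible to an odd power by a prime not dividing $N\ell Qt_1\cdots t_h$. Choose a prime $p\nmid N\ell Q$ with $\leg np=-1$ and $\leg{t_i}{p}=1$ for all $i$. The restriction of $g$ to the non-residues modulo $p$ is suitable of level $Np^2$, and it vanishes modulo $\ell$ on all of the classes $a^2B$. By Lemma~\ref{lem:local}(1), or directly if $Q\|B$, it satisfies the hypothesis of Proposition~\ref{prop:key}. So the squarefree part of $n$ divides $N\ell Qp$, which is false. This proves the claim.

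Now let $B\pmod A$ be admissible with $(A,N\ell)=1$. Apply the claim to each prime power $Q^e\|A$ in turn. We find that $b(n)\not\equiv0$ for some $n\equiv a^2B\pmod A$ with $(a,A)=1$. The theorem follows from Lemma~\ref{lem:sieve}(2).\qed

\section{Moduli which are powers of $\ell$}\label{sec:ell}

\begin{proposition}\label{prop:ell}
For each positive $n_0\equiv23\pmod{24}$ there is an $n$, not of the form $\ell m^2$, such that $n/n_0$ is the square of an $\ell$-adic unit and $v_\ell(s(n))=\mu_\ell(n_0)$.
\end{proposition}

We compare filtrations, as in \cite{KO,AB,AK2}. Let $\delta(n):=\leg{-n}{\ell}$. Write $X^+$, $X^-$ and $X^0$ for the parts of a series $X$ on which $\delta(n)=1$, $-1$ and $0$. Then
\begin{equation}\label{eq:twist}
X^0+2X^-\equiv X-\leg{-24}{\ell}\Theta^{\frac{\ell-1}2}X,\qquad
2\Theta X^\pm\equiv\Theta X\pm\leg{-24}{\ell}\Theta^{\frac{\ell+1}2}X.
\end{equation}
Ahlgren and Kim \cite[Theorem~2]{AK2} proved that
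\begin{equation}\label{eq:AK}
\eta(f^0+2f^-)\text{ is congruent to a cusp form of weight }\ell+1\text{ on }\SL_2(\Z).
\end{equation}

For $m\geq0$, let $f_m\in\cH$ have principal part $q^{-\ell^{2m}/24}$, so that $f_0=f$. Put $\epsilon:=\chi(\ell)$. The constant term of $\eta f_m$ is $\epsilon^m$, so $f_m-\epsilon^mf$ is weakly holomorphic. From \eqref{eq:AK} and Lemma~\ref{lem:filt}(4) it follows that
\[
h_m:=f_m^0+2f_m^-
\]
is modular modulo $\ell$ of weight $\ell+\frac12$. Since $2f_m^-\equiv\Theta^{\ell-1}h_m$, both $f_m^-$ and $f_m^0$ are modular modulo $\ell$, of weights congruent to $\frac32$ modulo $\ell-1$.

\begin{lemma}\label{lem:split}
None of $\Phi^+$, $\Phi^-$ and $f_m^+$ $(m\geq1)$ vanishes modulo $\ell$.
\end{lemma}

\begin{proof}
Suppose that $\Phi^+\equiv0$ or that $f_m^+\equiv0$. Then \eqref{eq:f} and the remarks above show that $\Phi$ is modular modulo $\ell$. So $\eta\Phi$ is congruent to a cusp form of integral weight. By a theorem of Serre \cite[\S6.4]{Se2}, its $p$-th coefficient vanishes modulo $\ell$ for infinitely many primes $p$. However, by \eqref{eq:zag} this coefficient is $-(1-2-3+6)=-2$ for every prime $p\geq7$. (A similar argument is used for class numbers in \cite{BRR}.)

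Suppose that $\Phi^-\equiv0$. Applying $\Theta$ and using \eqref{eq:f} and \eqref{eq:twist}, we get
\[
\Theta\big(h_0+24\Theta\eta^{-1}\big)\equiv24\leg{-24}{\ell}\Theta^{\frac{\ell+3}2}\eta^{-1}.
\]
The right side has weight $\ell+\frac52$ by Lemma~\ref{lem:filt}(4). The series
\[
\eta(h_0+24\Theta\eta^{-1})\equiv\eta h_0-E_{\ell+1}
\]
has constant term $-1$. So it does not have weight $2$, and its filtration is $\ell+1$. The left side therefore has filtration $2\ell+\frac32$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:nonsplit}
Suppose that $m\geq1$, or that $m=0$ and $\ell\notin\{5,7,13\}$. Then $f_m^-\not\equiv0$. If $c\in\Z$ and $H:=f_m|U_\ell+c\,\Theta(\eta^{-1}|U_\ell)$, then for each sign we have $\Theta H^\pm\not\equiv0$ and
\begin{equation}\label{eq:wH}
w(\Theta H^\pm)=\frac\ell2+1+\frac{(\ell+1)^2}2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filt}(3), $H_0:=f_m|U_\ell=h_m|U_\ell$ has weight $\frac\ell2+1$. So $\eta^\ell H_0$ has weight $\ell+1$. We claim that it does not have weight $2$. If $m\geq1$, this holds because its constant term is congruent to $\epsilon^{m-1}$. If $m=0$, it holds because the series has no principal part and is non-zero modulo $\ell$ by \cite[Theorem~1.1]{R1}. (That theorem is the case $24B\equiv1\pmod\ell$ of Theorem~\ref{thm:rolen}.) Thus $w(H_0)=\frac\ell2+1$.

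If $f_m^-\equiv0$, then $h_m\equiv H_0^\ell$. This has filtration $\frac{\ell^2}2+\ell>\ell+\frac12$, which is impossible.

By Lemma~\ref{lem:filt}(3) and (4), $\eta^{-1}|U_\ell$ has weight $\frac\ell2-1$ and $\Theta^2(\eta^{-1}|U_\ell)$ has weight $\frac\ell2+3$. Hence $w(\Theta H)=w(\Theta H_0)$. Lemma~\ref{lem:filt}(2) now gives $w(\Theta^iH)=\frac\ell2+1+i(\ell+1)$ for $1\leq i\leq\frac{\ell+1}2$. The lemma follows from \eqref{eq:twist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
A comparison of principal parts gives $f_0|T(\ell^2)=\epsilon f_0+\ell f_1$, and $f_m|T(\ell^2)=f_{m-1}+\ell f_{m+1}$ for $m\geq1$. Therefore $f|T(\ell^{2m})=\sum_{i=0}^m\epsilon^{m-i}\ell^if_i$ (compare \cite{ABL,AK1}). Write $a_i:=c_{f_i}$. For $n>0$ with $\ell^2\nmid n$, equation \eqref{eq:shell} gives
\begin{equation}\label{eq:expand}
a_0(\ell^{2m}n)=\ell^ma_m(n)+(1-\delta(n))\sum_{0\leq i<m}\epsilon^{m-i}\ell^ia_i(n).
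\end{equation}
By \eqref{eq:f}, for all positive $n'$ we have
\begin{equation}\label{eq:sa}
-12s(n')=a_0(n')+n'c_{\eta^{-1}}(n').
\end{equation}

Suppose for the moment that $\ell\in\{5,7,13\}$ and $\delta(n)\neq1$. By \eqref{eq:known}, the left side of \eqref{eq:expand} tends to $0$ in $\Z_\ell$ as $m\to\infty$. So $\sum_{i\geq0}\epsilon^i\ell^ia_i(n)=0$, and \eqref{eq:expand} becomes
\begin{equation}\label{eq:small}
a_0(\ell^{2m}n)\equiv\delta(n)\ell^ma_m(n)-(1-\delta(n))\epsilon\ell^{m+1}a_{m+1}(n)\pmod{\ell^{m+2}}.
\end{equation}

Put $n'=\ell^{2m}n$. From \eqref{eq:expand}--\eqref{eq:small} we obtain the following values of $-12\ell^{-\mu_\ell(n')}s(n')$ modulo $\ell$.
\[
\begin{array}{l|c|c}
&\ell\notin\{5,7,13\}&\ell\in\{5,7,13\}\\ \hline
\delta(n)=\pm1,\ m=0&-12s(n)&-12s(n)\\
\delta(n)=1,\ m\geq1&a_m(n)&a_m(n)\\
\delta(n)=-1,\ m\geq1&2\epsilon^ma_0(n)&-a_m(n)\\
\delta(n)=0,\ m=0&a_0(n)&-\epsilon a_1(n)+\frac n\ell c_{\eta^{-1}}(n)\\
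\delta(n)=0,\ m\geq1&\epsilon^ma_0(n)&-\epsilon a_{m+1}(n)
\end{array}
\]
The class of $n'$ modulo squares of $\ell$-adic units is determined by $m$ and $\delta(n)$, together with $\delta(n/\ell)$ in the last two rows. In those two rows the entry is $\pm c_H(n/\ell)$, with $H$ as in Lemma~\ref{lem:nonsplit}. By Lemmas~\ref{lem:split} and~\ref{lem:nonsplit}, every class contains an $n'$ for which the entry is non-zero.

Suppose that, in some class, every such $n'$ is $\ell$ times a square. Then $\ell\equiv23\pmod{24}$ and we are in the last two rows. So, with $H=f|U_\ell$, one of the series $\Theta H^\pm$ is supported modulo $\ell$ on the exponents $t^2/24$ with $(t,6\ell)=1$. This series is congruent to $\eta$ times a holomorphic form of even weight $\lambda\geq2$. Replacing $z$ by $24z$ gives a suitable form of level $576$ and character $\chi$.

By \eqref{eq:rigid}, our series is congruent to a multiple of $\sum\chi(t)t^\lambda q^{t^2/24}$. It is therefore congruent to a multiple of $\Theta^i\eta$ for some $1\leq i\leq\frac{\ell-1}2$. Its filtration is then at most $\ell^2/2$, which contradicts \eqref{eq:wH}.
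\end{proof}

\section{Deduction of Theorems~\ref{thm:main} and~\ref{thm:hecke}}\label{sec:deduce}

Let $T$ be a polynomial with integer coefficients in the operators $T(p^2)$ with $p\nmid6\ell$, and write $\Phi|T=\sum c(n)q^{n/24}$. Fix a positive $n_0\equiv23\pmod{24}$, and let $\cC_0$ be the set of integers $n$ for which $n/n_0$ is the square of an $\ell$-adic unit. As in \cite{R2}, we remove the non-holomorphic part with an auxiliary prime.

\begin{lemma}\label{lem:cusp}
Let $p\neq\ell$ be a prime with $p\equiv11\pmod{12}$. Write $X^\flat$ for the restriction of $X$ to those $n\in\cC_0$ with $\leg np=1$. If $(\Phi|T)^\flat\equiv0\pmod{\ell^i}$, then $\ell^{-i}(\Phi|T)^\flat(24z)$ is congruent modulo $\ell$ to a suitable form of level $576p^2$.
\end{lemma}

\begin{proof}
By \cite[\S2.1]{Se1} there is a form $E\equiv E_2\pmod{\ell^{i+1}}$ of weight $k+2$ on $\SL_2(\Z)$, where $k$ is a positive multiple of $(\ell-1)\ell^i$. Let $X_1$ be the restriction to $\cC_0$ of the completion of $f|T$. Let $X_2$ be the restriction to $\cC_0$ of $(E/\eta)|T$, where $T$ acts in weight $k+\frac32$. These have weights $k_1=\frac32$ and $k_2=k+\frac32$, and multiplier $\nu_\eta^{-1}$, on some $\Gamma_0(\ell^a)$.

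Since $\leg{-1}{p}=-1$, the form $X_1^\flat$ is weakly holomorphic. So
\[
Y:=X_2^\flat-E_{\ell-1}^{k/(\ell-1)}X_1^\flat
\]
is weakly holomorphic on $\Gamma_0(p^2\ell^a)$. By \eqref{eq:f} we have $Y\equiv12(\Phi|T)^\flat\pmod{\ell^{i+1}}$.

The restriction at $p$ is an $\ell$-integral combination of the translations $z\mapsto z+24u/p$. For $\gamma\in\Gamma_0(\ell^a)$, write $\mat p{24u}0p\gamma=\gamma_u\mat{a_u}{b_u}0{d_u}$ with $\gamma_u\in\Gamma_0(\ell^a)$, $d_u>0$ and $a_ud_u=p^2$. For $h=1,2$ we get
\[
X_h^\flat|\gamma=\sum_u\alpha_u\Big(\frac p{d_u}\Big)^{k_h}X_h\Big(\frac{a_uz+b_u}{d_u}\Big),
\]
where the $\ell$-integral algebraic numbers $\alpha_u$ do not depend on $h$. Modulo $\ell^{i+1}$ we have $(p/d_u)^k\equiv1$, and the holomorphic part of $X_2-X_1$ has only positive exponents. So $\ell^{-i}Y|\gamma$ has only positive exponents modulo $\ell$.

Restrict $\ell^{-i}\eta Y$ to the ordinary locus of the component of $X_0(p^2\ell^a)$ modulo $\ell$ which contains $\infty$. By \cite[Chapter~13]{KM}, this locus is isomorphic to the ordinary locus of $X_0(p^2)$ modulo $\ell$. Its cusps are the $\gamma\infty$ with $\gamma\in\Gamma_0(\ell^a)$. After multiplying by a power of the Hasse invariant $E_{\ell-1}$, we obtain a form modulo $\ell$ on $\Gamma_0(p^2)$ whose order at each cusp exceeds that of $\eta$.

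Since $\Gamma_0(p^2)$ has no elliptic points, the forms with this property are the sections of a line bundle on the smooth curve $X_0(p^2)$ over $\Z_{(\ell)}$. If the power of $E_{\ell-1}$ is large, then this bundle has vanishing $H^1$, and our form lifts to $\Z_{(\ell)}$. Now divide the lift by $12\eta$ and replace $z$ by $24z$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Suppose that $n_0\pmod{24A}$ is admissible, and that $c(n)\equiv0\pmod{\ell^j}$ on this progression. Then $c(n_1)\equiv0\pmod{\ell^j}$ for every $n_1\in\cC_0$ which is not of the form $\ell m^2$. If $n_0$ is of this form, then the same holds for every $n_1\in\cC_0$.
\end{proposition}

\begin{proof}
Suppose that $n_1\in\cC_0$ is not of the form $\ell m^2$, and that $c(n_1)\not\equiv0\pmod{\ell^j}$. Since $n_1\equiv23\pmod{24}$, some prime other than $2$, $3$ and $\ell$ divides $n_1$ to an odd power. So there is a prime $p\equiv11\pmod{12}$ with $p\nmid A$, $\leg{n_1}{p}=1$ and $\leg\ell p=-1$.

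Let $i<j$ be the least valuation of a coefficient of $(\Phi|T)^\flat$, and let $g\not\equiv0$ be the form given by Lemma~\ref{lem:cusp}. It vanishes modulo $\ell$ on $n_0\pmod{24A}$. Each exponent in its support is prime to $6p$, and is neither a square nor $\ell$ times a square. So Theorem~\ref{thm:nonvan} applies to $g$.

Let $A'$ be the largest divisor of $A$ which is prime to $6\ell$. The support of $g$ then contains some $n\equiv n_0\pmod{A'}$. Since $n\in\cC_0$ and $n\equiv n_0\pmod{24}$, we have $n\equiv a^2n_0\pmod{24A}$ for some $a$ prime to $24A$. This contradicts Lemma~\ref{lem:sieve}(2).

Now suppose that $n_0$ and $n_1$ both have the form $\ell m^2$, and that $c(n_1)\not\equiv0\pmod{\ell^j}$. Form $g\not\equiv0$ as above, using a prime $p\equiv11\pmod{12}$ with $p\nmid n_0n_1$ and $\leg\ell p=1$. By the first part, $g$ is supported modulo $\ell$ on the numbers $\ell^{v_\ell(n_0)}t^2$ with $(t,6\ell p)=1$. Its coefficient at $n_0$ vanishes, so \eqref{eq:rigid} gives the contradiction $g\equiv0$.
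\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying $A$ by powers of $2$ and $\ell$ preserves admissibility. So we may assume that $v_\ell(A)>v_\ell(n_0)$, and then $\mu_\ell$ is constant on the progression. Take $T=1$ and $j=\mu_\ell(n_0)+1$. By Propositions~\ref{prop:ell} and~\ref{prop:reduce}, $s(n)$ does not vanish modulo $\ell^j$ throughout the progression. With \eqref{eq:known}, this gives one $n$ with $v_\ell(s(n))=\mu_\ell(n_0)$. For each $i$, the same argument applies to each of the $2^i$ subprogressions modulo $24\cdot2^iA$, so there are infinitely many.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubefree}]
Sufficiency is Andrews' theorem. For necessity, Theorem~\ref{thm:main} shows that it is enough to find, in every other case, a positive $n_0\equiv24B-1\pmod{24A}$ with $\mu_\ell(n_0)=0$. If $\ell\nmid(A,24B-1)$, take $n_0$ prime to $\ell$. Otherwise $\ell\notin\{5,7,13\}$, and since $\ell^3\nmid A$ we can take $v_\ell(n_0)$ to be $1$ or $3$.
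\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
Take $T$ as in the statement. The progression consists of the numbers $t^2n$ with $n\equiv B\pmod{24A/t^2}$. By \eqref{eq:shell} we have $s(t^2n)=c(n)$ for these $n$. This second progression is admissible and lies in $\cC$. It contains a number of the form $\ell m^2$ exactly when the first one does, and in that case we use such a number as its representative.

By Proposition~\ref{prop:reduce}, $c(n)$ vanishes modulo $\ell^j$ on the second progression if and only if it does so on all of $\cC$. Since $T$ commutes with restriction to $\cC$, the theorem follows.
\end{proof}

\end{document}
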